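\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\num}{\mathrm{num}}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}

\title{A $1.9$-Approximation for Assembly Line Balancing and\\
a Tight Ratio for Bin Packing with Precedence Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In simple assembly line balancing, partially ordered items must be packed into a sequence of unit bins so that no item lies in an earlier bin than one of its predecessors. The number of bins is to be minimized.

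Greedy rules achieve a ratio of 2 [Wee and Magazine, 1982], and a ratio below 1.5 is impossible unless $\mathrm{P}=\mathrm{NP}$ [Queyranne, 1985]. For the strict version, in which comparable items cannot share a bin, the classical guarantee is an asymptotic ratio of 2.7 [Garey, Graham, Johnson, and Yao, 1976].

We show that the factor 2 can be beaten: assembly line balancing has a deterministic polynomial time 1.9-approximation algorithm. Under the Small-Set Expansion Hypothesis, we also rule out every ratio below the harmonic constant $h=1.691\ldots$, so 1.5 is not attainable. Under the same hypothesis we determine two approximation thresholds exactly. The threshold is $1+h=2.691\ldots$ for the strict version, and it is 2 for minimizing the bin capacity when the number of bins is given.
\end{abstract}

\section{Introduction}

An instance of the \emph{simple assembly line balancing problem (SALBP)} is a set of \emph{items}, each with a \emph{size} in $(0,1]$, together with a partial order $\prec$ on the items. A solution packs the items into a sequence of \emph{bins} of capacity 1 so that, whenever $u\prec v$, the bin of $u$ is not later than the bin of $v$. The objective is the number of bins, and $\opt$ denotes its minimum. The items model tasks, the bins model the stations of a line, and the capacity models the cycle time.

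The problem goes back to Salveson~\cite{Sal55}. Wee and Magazine~\cite{WM82} studied it as a generalization of bin packing and obtained a ratio of 2 with greedy rules. Queyranne~\cite{Que85} proved that a ratio below 1.5 is NP-hard to achieve, even asymptotically. To our knowledge, neither bound has been improved in the forty years since. The main result of this paper breaks the factor 2.

\begin{theorem}\label{thm:main}
The SALBP has a deterministic polynomial time $1.9$-approximation algorithm.
\end{theorem}

We also raise the lower bound, assuming the Small-Set Expansion Hypothesis (SSEH) of Raghavendra and Steurer~\cite{RS10}, which is stated in Appendix~\ref{sec:layered}. Let $a_1=1$ and $a_{i+1}=a_i(a_i+1)$, and let
\[
h=\sum_{i\ge1}\frac1{a_i}=1+\frac12+\frac16+\frac1{42}+\dots=1.69103\ldots
\]
The \emph{height} of an instance is the maximum number of items in a chain.

\begin{theorem}\label{thm:lower}
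Assume the SSEH. For every constant $c<h$, it is NP-hard to approximate the SALBP within a factor $c$, even on instances whose height is bounded in terms of $c$.
\end{theorem}

An instance of height $H$ can be packed into $h\cdot\opt+H$ bins in polynomial time (Corollary~\ref{cor:levels}). Thus Theorem~\ref{thm:lower} is tight when the height is small compared with $\opt$.

For two classical variants, the bounds match on all instances. In \emph{bin packing with precedence constraints}, $u\prec v$ requires the bin of $u$ to be \emph{strictly} earlier than the bin of $v$.

\begin{theorem}\label{thm:strict}
Bin packing with precedence constraints has a polynomial time $(1+h)$-approximation algorithm. Assuming the SSEH, every smaller constant ratio is NP-hard to achieve.
\end{theorem}

In \emph{cycle time minimization}, also called SALBP-2, the precedence rule is that of the SALBP, the number of bins is given, and their common capacity is to be minimized. A greedy rule gives a 2-approximation.

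\begin{theorem}\label{thm:cycle}
Assume the SSEH. For every constant $c<2$, it is NP-hard to approximate cycle time minimization within a factor $c$.
\end{theorem}

\subsection{Related Work}

\paragraph{Assembly line balancing.}
Most of the literature concerns exact methods and heuristics; see~\cite{Bay86,Pap15}. Held, Karp, and Shareshian~\cite{HKS63} gave an exponential time dynamic program over the ideals of the partial order. The dynamic program in this paper uses only polynomially many of those ideals.

\paragraph{Strict precedence constraints.}
The strict version amounts to scheduling unit time jobs that share one resource. Garey, Graham, Johnson, and Yao~\cite{GGJY76} proved an asymptotic ratio of 2.7, and Augustine, Banerjee, and Irani~\cite{ABI09} proved an absolute ratio of 3; see also~\cite{DDI12}. Svensson~\cite{Sve11} ruled out ratios below 2, already for equal sizes, under a variant of the Unique Games Conjecture. The main part of Theorem~\ref{thm:strict} is therefore the lower bound.

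\paragraph{Hardness from layered graphs.}
Bansal and Khot~\cite{BK09} based a hardness result for scheduling on an ordering problem in bipartite graphs. Bazzi and Norouzi-Fard~\cite{BN15} proposed a version with many layers as a hypothesis. Manurangsi~\cite{Man18} derived a related bipartite statement from the SSEH. Our reductions use a form of the many-layer statement as a tool (Lemma~\ref{lem:layered}), and we include a derivation of it from the SSEH.

\section{Overview of Techniques}

The algorithm alternates between two kinds of moves. When many items are available, it packs them greedily. When few are available, it guesses enough about the next optimal bins to imitate them.

\subsection{Packing Many Available Items (Sections~\ref{sec:prelim} and~\ref{sec:DP})}

Each item receives a \emph{weight}, in such a way that a bin holds weight at most $h$. A large antichain can be packed at a rate of almost one bin per unit of weight. We remove large antichains until only a constant number of items are available. Those items determine what has been packed, so there are polynomially many possible states.

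\subsection{Imitating Optimal Bins (Sections~\ref{sec:local} and~\ref{sec:grouping})}

There are two obstacles to imitation.

The first is that only the large items of a bin can be guessed. Dividing the tiny items between two nearly full bins is as hard as \textsc{Partition}. An empty bin at every boundary would remove the difficulty, but would also restore the factor 2. The Local Theorem (Theorem~\ref{thm:local}) shows that about two thirds of these empty bins suffice. The reason is that a nearly full bin has some tiny items that are free to move left and some that are free to move right. Moving the larger of these two volumes away makes enough room to handle the smaller one approximately. Hence one of the two boundaries of the bin is easy.

The second obstacle is that the greedy moves have already taken items from the optimal bins, at a price of up to $h$ per bin. We merge what is left of consecutive optimal bins into groups. An amortized analysis (Theorem~\ref{thm:grouping}) bounds the total price of both kinds of moves by slightly less than 1.9 per optimal bin.

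\subsection{Lower Bounds (Section~\ref{sec:hardness})}

It is hard to tell whether the layers of a layered order can be processed side by side or must be processed one after another. We give the layers sizes just above $\frac12,\frac13,\frac17,\frac1{43},\dots$. Side by side, one item of each layer fits in a single bin. One after another, the same items cost $1+\frac12+\frac16+\frac1{42}+\dots$ bins. These sizes are the standard bad example for bounded-space online bin packing~\cite{LL85}.

\begin{remark}
The exact threshold of the SALBP on instances of arbitrary height remains open. Under the SSEH it lies between $h$ and $1.9$. The exponent in the running time of Theorem~\ref{thm:main} is a very large constant.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

Let $V$ be the set of items and let $n=|V|$. We write $s(v)$ for the size of $v$, and we extend functions on items to sets by summation. Predecessors and successors refer to the transitive relation $\prec$. An \emph{ideal} is a set that contains all predecessors of its items.

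\begin{definition}[extension]
Let $I\subseteq J$ be ideals. An \emph{extension} from $I$ to $J$ is a partition of $J\setminus I$ into a sequence of possibly empty bins $C_1,\dots,C_p$ such that, for every $t$, we have $s(C_t)\le1$ and $I\cup C_1\cup\dots\cup C_t$ is an ideal.
\end{definition}

The solutions of the SALBP are the extensions from $\emptyset$ to $V$. In Sections~\ref{sec:prelim}--\ref{sec:DP} we fix
\[
\eps=10^{-4},\qquad \delta=\eps/5,\qquad M=10^4,\qquad K=2/\delta^2 .
\]
An item is \emph{tiny} if its size is at most $\delta$, and \emph{large} otherwise. The \emph{closure} $\cl(I)$ of an ideal $I$ is obtained by adding every tiny item whose large predecessors all belong to $I$. It is an ideal, it is determined by the large items of $I$, and all minimal items of $V\setminus\cl(I)$ are large.

\emph{Next Fit} scans the items in a linear extension of $\prec$ and opens a new bin whenever the next item does not fit in the current one.

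\begin{fact}\label{fact:NF}
Next Fit packs $V$ into at most $2\,\opt-1$ bins. It packs a set $X$ of tiny items into at most $1+(1+2\delta)s(X)$ bins.
\end{fact}

\begin{proof}
Two consecutive bins have total size more than 1, while $s(V)\le\opt$. For tiny items, every bin except the last has size more than $1-\delta\ge1/(1+2\delta)$.
\end{proof}

\subsection{Weights}

The following weights are a variant of those used for bin packing in~\cite{BC81,LL85,GW93}.

\begin{definition}[class, bonus, weight]
An item $v$ has \emph{class} $j$ if $\frac1{j+1}<s(v)\le\frac1j$. Its \emph{bonus} is $b(v)=\frac1{j(j+1)}$ and its \emph{weight} is $w(v)=s(v)+b(v)$.
\end{definition}

An item of class $j$ satisfies $\frac{s(v)}{j+1}\le b(v)<\frac{s(v)}j$ and $w(v)>\frac1j$.

\begin{lemma}\label{lem:weight}
If $s(X)\le1$, then $w(X)\le h$ and $w(X)\le1.5\,s(X)+0.25$. If $s(X)\le1/2$, then $w(X)\le1.5\,s(X)$.
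\end{lemma}

\begin{proof}
An item of class at least 2 has weight at most $1.5\,s(v)$. An item of class 1 has weight $s(v)+0.5\le1.5\,s(v)+0.25$. There is at most one such item, and there is none if $s(X)\le1/2$. This gives the last two bounds.

For the first bound, we show by induction on $|X|$ that $s(X)\le1/a_i$ implies $b(X)\le\sum_{k>i}1/a_k$, for every $i$. All items of $X$ have class at least $a_i$. If one of them has class exactly $a_i$, then its bonus is $1/a_{i+1}$. The other items have total size less than $\frac1{a_i}-\frac1{a_i+1}=\frac1{a_{i+1}}$, and induction applies. Otherwise $b(X)\le s(X)/(a_i+1)\le1/a_{i+1}$. The case $i=1$ gives $b(X)\le h-1$.
\end{proof}

\subsection{Packing an Antichain}

\emph{First Fit Decreasing} considers the items in non-increasing order of size and puts each in the first bin where it fits.

\begin{lemma}\label{lem:FFD}
First Fit Decreasing packs an antichain $X$ into at most $w(X)+1$ bins.
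\end{lemma}

\begin{proof}
Let $y$ be the item that opens the last bin, and let $m$ be its class. We may discard the items considered after $y$. Then all items have class at most $m$, and all bins except the last have size more than $1-1/m$.

The \emph{type} of a bin is the class of its first item. If a bin of type $j$ is followed by another bin of type $j$, then it holds $j$ items of class $j$, so its weight exceeds 1. Apart from the last bin, this leaves at most one bin of each type $j<m$. In that bin, each item has bonus at least $\frac1{m+1}$ times its size, and the first item exceeds this bound by at least $\frac1{j(j+1)}-\frac1{j(m+1)}$. Its weight is therefore at least
\[
\Big(1-\frac1m\Big)\frac{m+2}{m+1}+\frac{m-j}{j(j+1)(m+1)}
=1-\frac2{m(m+1)}+\frac{m-j}{j(j+1)(m+1)} .
\]
If $m\ge2j+1$, then $m(m-j)\ge2j(j+1)$, and this is at least 1. At most $m/2$ types $j<m$ remain, and each falls short of 1 by at most $\frac2{m(m+1)}$. The total shortfall is at most $\frac1{m+1}<w(y)$. Hence $w(X)$ is at least the number of bins minus one.
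\end{proof}

\begin{corollary}\label{cor:levels}
An instance of height $H$ can be packed in polynomial time into at most $w(V)+H$ bins, with $u$ strictly earlier than $v$ whenever $u\prec v$.
\end{corollary}

\begin{proof}
Pack the minimal items by Lemma~\ref{lem:FFD}, delete them, and repeat. There are $H$ rounds.
\end{proof}

By Lemma~\ref{lem:weight}, every solution has at least $w(V)/h$ bins. In the strict version, every solution also has at least $H$ bins. This proves the first part of Theorem~\ref{thm:strict}.

\section{Following a Plan}\label{sec:local}

In this section we show how to imitate a short extension without knowing it.

\begin{definition}[plan]
A \emph{plan} from an ideal $I$ is an extension $\mathcal G=(G_1,\dots,G_m)$ from $I$ with $m\le M$. Its bins are called \emph{groups}. A set is \emph{heavy} if its size exceeds $1-\eps$, and \emph{light} otherwise. A \emph{run} is a maximal sequence of consecutive heavy groups. If the runs have lengths $k_1,k_2,\dots$, then
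\[
\cost(\mathcal G)=m+\sum_i\Big\lfloor\frac{2k_i-1}3\Big\rfloor .
\]
\end{definition}

\begin{theorem}[Local Theorem]\label{thm:local}
Given an ideal $I$, one can compute in polynomial time a list of extensions from $I$ with the following property. Let $\mathcal G$ be any plan from $I$, let $G$ be the union of its groups, let $J=\cl(I\cup G)$, and let $E=J\setminus(I\cup G)$. Then the list contains an extension from $I$ to $J$ whose number of bins is at most
\[
\cost(\mathcal G)+2.5+(1+2\delta)\,s(E).
\]
\end{theorem}

\subsection{Construction of the Extension}

We first construct the extension with full knowledge of $\mathcal G$. Section~\ref{sec:guess} shows that a constant number of guesses can replace this knowledge.

\paragraph{Step 1: Inserting empty bins.}
For a heavy group $X$, let $A^-(X)$ be the set of tiny items of $X$ with no large predecessor in $X$. Let $A^+(X)$ be the set of tiny items of $X$ with no large successor in $X$. We say that $X$ \emph{leans left} if $s(A^-(X))\ge s(A^+(X))$, and that it \emph{leans right} otherwise. Two consecutive heavy groups form an \emph{easy pair} if the first leans left or the second leans right. If $X,X',X''$ are consecutive heavy groups and $(X,X')$ is not easy, then $X'$ leans left, so $(X',X'')$ is easy.

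Cut each run into segments from left to right. The next segment consists of the next two groups if they form an easy pair, and of the next group alone otherwise. A singleton is followed by a pair unless it is one of the last two groups of the run. So if a run of length $k$ has $k'$ singletons and $k''$ pairs, then $k'\le k''+2$ and
\[
3(k'+k'')=2k+k'-k''\le2k+2 .
\]
Insert an empty bin between consecutive segments of each run. This adds at most $\lfloor(2k-1)/3\rfloor$ bins to a run of length $k$. Insert one more empty bin at the very beginning.

Let $B_1,\dots,B_p$ be the resulting extension. Then $p\le\cost(\mathcal G)+1$ and $B_1$ is light. \emph{No three consecutive bins are heavy, and any two consecutive heavy bins form an easy pair.}

\paragraph{Step 2: Defining cells.}
Let $v$ be a tiny item of $J\setminus I$. Its \emph{release} $r(v)$ is the last index $t$ such that $B_t$ contains a large predecessor of $v$, or 0 if there is none. Its \emph{deadline} $d(v)$ is the first index $t$ such that $B_t$ contains a large successor of $v$, or $\infty$ if there is none. These definitions imply:
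\begin{itemize}
\item if $v\in B_t$, then $r(v)\le t\le d(v)$;
\item if $v\in E$, then $d(v)=\infty$;
\item if $u\prec v$, then $r(u)\le r(v)$ and $d(u)\le d(v)$.
\end{itemize}
The \emph{cell} $Z_{r,d}$ is the set of tiny items of $J\setminus I$ with release $r$ and deadline $d$. Let $F_t$ be the total size of $Z_{t,t}$ and of the large items of $B_t$.

\paragraph{Step 3: Ordering the cells.}
Fix a linear extension $\sigma$ of $\prec$. Consider a cell $Z$ and a threshold $\theta$ that is either 0 or the size of an item. Let $Z^-_\theta$ be the set of items $v\in Z$ such that $v$ and all its predecessors in $Z$ have size at most $\theta$. Define $Z^+_\theta$ in the same way with successors. A \emph{candidate order} of $Z$ lists $Z^-_\theta$ first or lists $Z^+_\theta$ last, and follows $\sigma$ within each of the two parts. There are at most $2(n+1)$ candidate orders, and each respects $\prec$.

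\begin{lemma}\label{lem:easy}
Let $(B_t,B_{t+1})$ be an easy pair and let $Z=Z_{t,t+1}$. Some candidate order of $Z$ has a prefix $P$ such that $F_t+s(P)\le1$ and $F_{t+1}+s(Z\setminus P)\le1$.
\end{lemma}

\begin{proof}
We have $Z\subseteq B_t\cup B_{t+1}$, and $Z_{i,i}\subseteq B_i$ for all $i$. Suppose that $B_t$ leans left, and let $z=s(Z\cap B_t)$. The items of $Z\cap B_t$ have deadline $t+1$, so they belong to $A^+(B_t)$. Hence $z\le s(A^-(B_t))$. The items of $A^-(B_t)$ have release less than $t$, so they belong to neither $Z$ nor $Z_{t,t}$. Therefore
\[
F_t+2z\le F_t+z+s(A^-(B_t))\le s(B_t)\le1 .
\]
Let $\theta\le z$ be the largest size in $Z\cap B_t$, or 0 if this set is empty. All predecessors in $Z$ of an item of $Z\cap B_t$ lie in $B_t$, so $Z\cap B_t\subseteq Z^-_\theta$. List $Z^-_\theta$ first, and let $P$ be the shortest prefix of size at least $z$. Then $P\subseteq Z^-_\theta$, so $s(P)\le z+\theta\le2z$. This gives the first inequality. The second follows from $s(Z\setminus P)\le s(Z\cap B_{t+1})$.

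If $B_{t+1}$ leans right, the mirror argument applies. With $z=s(Z\cap B_{t+1})$ we get $F_{t+1}+2z\le1$. We let $\theta$ be the largest size in $Z\cap B_{t+1}$ (or 0), list $Z^+_\theta$ last, and let $Z\setminus P$ be the shortest suffix of size at least $z$.
\end{proof}

For each easy pair $(B_t,B_{t+1})$, order $Z_{t,t+1}$ as in Lemma~\ref{lem:easy}. Order every other cell by $\sigma$. Form the \emph{priority list} of the tiny items of $J\setminus I$ by sorting them by deadline, then by release, then by the order of their cell. This list respects $\prec$.

\paragraph{Step 4: Filling the bins.}
For $t=1,\dots,p$, build a bin $C_t$ as follows. Start with the large items of $B_t$. Scan the unpacked tiny items of release at most $t$ in priority order, adding them to $C_t$. The scan \emph{stops at} the first item that does not fit, if there is one.

\paragraph{Step 5: Packing the leftover.}
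Let $Y$ be the set of items of $J\setminus I$ that remain unpacked. Pack $Y$ into new bins by Next Fit, in priority order.

\subsection{Feasibility}

\begin{fact}\label{fact:interval}
Let $Q$ be an interval of indices. If $B_i$ is light for some $i\in Q$, then $\sum_{i\in Q}s(B_i)\le(1-\delta)|Q|$. In all cases, $\sum_{i\in Q}s(B_i)\le(1-\delta)|Q|+2\delta$.
\end{fact}

\begin{proof}
If $Q$ has $\ell\ge1$ light bins, then $|Q|\le\ell+2(\ell+1)\le5\ell$, and the unused space is at least $\eps\ell\ge\delta|Q|$. If $Q$ has no light bin, then $|Q|\le2$.
\end{proof}

The next proof follows the usual interval argument for earliest-deadline scheduling~\cite{Hor74}. Lemma~\ref{lem:easy} handles the one case in which the interval has no spare room.

\begin{lemma}\label{lem:deadline}
Every tiny item of deadline $t<\infty$ is packed in $C_1\cup\dots\cup C_t$.
\end{lemma}

\begin{proof}
Suppose that this fails for $t$. Call an index $i\le t$ \emph{blocked} if the scan for $C_i$ stops at an item of deadline at most $t$. Then $t$ is blocked. Let $Q=[t_0,t]$ be the maximal interval of blocked indices that ends at $t$. If $t_0>1$, then $t_0-1$ is not blocked, so
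\begin{equation}\label{eq:cleared}
\text{all items with $r(v)<t_0$ and $d(v)\le t$ are packed before $C_{t_0}$.}
\end{equation}

Consider the tiny items of $C_{t_0},\dots,C_t$, together with the item at which the scan for $C_t$ stops. They all have deadline at most $t$. If $t_0>1$, they all have release at least $t_0$ by~\eqref{eq:cleared}. In either case they belong to $B_{t_0}\cup\dots\cup B_t$. Each blocked bin has size more than $1-\delta$, and $C_t$ together with its stopping item has size more than 1. Thus
\[
\sum_{i\in Q}s(B_i)>(1-\delta)(|Q|-1)+1 .
\]
This excludes $|Q|=1$. By Fact~\ref{fact:interval}, it also excludes a light bin in $Q$. So $t_0=t-1$, the pair $(B_{t_0},B_t)$ is easy, and $t_0>1$ because $B_1$ is light.

By~\eqref{eq:cleared}, just before $C_{t_0}$ is filled, the unpacked tiny items of deadline at most $t$ are those of $Z_{t_0,t_0}$, $Z_{t_0,t}$, and $Z_{t,t}$. They come first in the priority list, in this order. By Lemma~\ref{lem:easy}, bin $C_{t_0}$ receives $Z_{t_0,t_0}$ and at least the prefix $P$ of $Z_{t_0,t}$, and the rest of the three cells fits in $C_t$. So $t$ is not blocked, a contradiction.
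\end{proof}

We can now check every constraint $u\prec v$ in $J\setminus I$. If both items are large, it is inherited from $B_1,\dots,B_p$. If only $u$ is large, it holds because $v$ is not packed before its release. If only $v$ is large, it holds by Lemma~\ref{lem:deadline}. If both are tiny, then $u$ has higher priority and $r(u)\le r(v)$, so $u$ is packed no later than $v$. Hence Steps~4 and~5 produce an extension from $I$ to $J$.

\subsection{Number of Bins and Running Time}\label{sec:guess}

\begin{lemma}\label{lem:leftover}
The leftover satisfies $s(Y)\le s(E)+2\delta$.
\end{lemma}

\begin{proof}
Assume $Y\neq\emptyset$. All releases are at most $p$, so the scan for $C_p$ stops at some item. Let $Q=[t_0,p]$ be the maximal interval in which every scan stops at some item. If $t_0>1$, then all items of release less than $t_0$ are packed before $C_{t_0}$. So in either case
\[
C_{t_0}\cup\dots\cup C_p\cup Y\subseteq B_{t_0}\cup\dots\cup B_p\cup E .
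\]
The left side has size at least $(1-\delta)|Q|+s(Y)$. By Fact~\ref{fact:interval}, the right side has size at most $(1-\delta)|Q|+2\delta+s(E)$.
\end{proof}

By Fact~\ref{fact:NF}, Step~5 uses at most $1.5+(1+2\delta)s(E)$ bins. Step~4 uses $p\le\cost(\mathcal G)+1$ bins. This gives the bound in Theorem~\ref{thm:local}.

Finally, Steps~4 and~5 depend only on the number $p\le2M+1$, on the large items of each $B_t$, and on one candidate order for each cell $Z_{t,t+1}$. Indeed, the large items determine $J$ and the cells. A bin holds at most $1/\delta$ large items, so these data take $n^{O(M/\delta)}$ values. We run Steps~4 and~5 for each value and list the outputs that are valid extensions. Theorem~\ref{thm:local} follows.

\section{Grouping the Optimal Bins}\label{sec:grouping}

Fix an optimal solution $O_1,\dots,O_\opt$. Let $q<\opt$, and let $I$ be an ideal containing $O_1\cup\dots\cup O_q$. For $i>q$, the \emph{residual} of $O_i$ is the possibly empty set $R_i=O_i\setminus I$. Its \emph{budget} is
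\[
\beta_i=1.899-w(O_i\cap I).
\]

\begin{theorem}[Grouping Theorem]\label{thm:grouping}
There are an index $q'$ with $\min(q+M,\opt)\le q'\le\opt$ and a plan $\mathcal G$ from $I$ with union $R_{q+1}\cup\dots\cup R_{q'}$, such that
\[
\cost(\mathcal G)\le1+\sum_{i=q+1}^{q'}\beta_i .
\]
\end{theorem}

\subsection{Construction of $\mathcal G$}

A residual is \emph{thin} if its size is less than $1/2$. A \emph{twin} is a heavy group made of exactly two thin residuals. Start the first group with $R_{q+1}$ and consider the later residuals in order. Add each residual to the current group, unless this would create
\begin{enumerate}
\item[(i)] a group of size more than 1, or
\item[(ii)] a twin that is the second group of its run.
\end{enumerate}
In those two cases, close the current group and start the next one with this residual. Stop as soon as $M$ groups have been closed. If the residuals run out first, close the current group and stop.

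The closed groups form a plan $\mathcal G$ from $I$. Each contains at least one residual, which gives the bound on $q'$.

\subsection{Analysis of $\mathcal G$}

The budget of a group is the total budget of its residuals. Since $s(O_i\cap I)\le1-s(R_i)$, Lemma~\ref{lem:weight} gives
\begin{equation}\label{eq:budget}
\beta_i\ge0.207,\qquad
\beta_i\ge
\begin{cases}
1.5\,s(R_i)+0.149&\text{always,}\\
1.5\,s(R_i)+0.399&\text{if $R_i$ is not thin.}
\end{cases}
\end{equation}
A group is \emph{short} if it is closed by rule~(i) and has size at most $1/2$. A group is \emph{special} if it is closed by rule~(ii).

\begin{fact}\label{fact:budgets}
The groups have the following budgets.
\begin{enumerate}
\item A group of size more than $1/2$ has budget at least $1$.
\item A twin has budget at least $1.797$. Any other heavy group has budget at least $1.898$.
\item A special group is light, directly follows a run of length one, and has budget at least $0.898$.
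\item The group after a short group starts with a residual of size more than $1/2$. The two groups together have budget at least $2$.
\end{enumerate}
\end{fact}

\begin{proof}
We apply~\eqref{eq:budget}. A group of size more than $1/2$ has a residual that is not thin or has at least two residuals, so its budget is at least $0.75+0.298$. A twin has budget at least $1.5(1-\eps)+0.298$. Any other heavy group has a residual that is not thin or has at least three residuals, so its budget is at least $1.5(1-\eps)+0.399$.

A special group is one thin residual of size more than $1/2-\eps$, so its budget is at least $1.5(1/2-\eps)+0.149$. Finally, a short group and the next residual have total size more than 1. That residual has size more than $1/2$, and the total budget is at least $1.5+0.149+0.399$.
\end{proof}

Partition the groups into \emph{blocks} of three kinds:
\begin{enumerate}
\item[(a)] a run, together with the group just before it if that group is short, and the group just after it if that group is special;
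\item[(b)] a short group and a light group directly after it;
\item[(c)] any single remaining group.
\end{enumerate}
The blocks are disjoint, because the group after a short group is neither short nor special. In $\cost(\mathcal G)$, a light group counts for 1 and a run of length $k$ counts for $k+\lfloor(2k-1)/3\rfloor$. We compare this cost with the budget of each block.

\paragraph{Case (a).}
Let $k$ be the length of the run. If a short group is present, it has budget at least $0.207$, and the first heavy group is not a twin. After paying for the short group, these two groups retain at least $0.207+1.898-1=1.105$. If no short group is present, the first heavy group alone has budget more than $1.105$.

If $k=1$, the run costs 1 and a special group lacks at most $0.102$. The amount $1.105$ covers both. If $k\ge2$, there is no special group, and by rule~(ii) the second heavy group is not a twin. The budget available for the run is then at least
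\[
1.105+1.898+1.797(k-2)\ \ge\ 3+\tfrac53(k-2)\ =\ k+\tfrac{2k-1}3 .
\]

\paragraph{Case (b).}
The cost is 2 and the budget is at least 2.

\paragraph{Case (c).}
A group of size at most $1/2$ that is not the last group is short or special, so it lies in a block of kind (a) or (b). Hence every group of kind (c), except possibly the last group of $\mathcal G$, has size more than $1/2$ and budget at least 1. The last group lacks at most 1.

\medskip
Summing over the blocks proves Theorem~\ref{thm:grouping}.

\section{Dynamic Program}\label{sec:DP}

We now combine Theorems~\ref{thm:local} and~\ref{thm:grouping} to obtain Theorem~\ref{thm:main}.

\subsection{States and Transitions}

\begin{definition}[state]
A \emph{state} is either the empty set or an ideal $I$ such that $V\setminus I$ has at most $K$ minimal items.
\end{definition}

An ideal is determined by the minimal items of its complement, so there are $n^{O(K)}$ states. The set $V$ is a state.

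\begin{lemma}\label{lem:sweep}
Given an ideal $J$ with $J=\cl(J)$, one can compute in polynomial time an extension from $J$ to a state $I'$ with at most $(1+2\delta)\,w(I'\setminus J)$ bins.
\end{lemma}

\begin{proof}
Let $X$ be the set of minimal unpacked items. They are all large. If $|X|\le K$, stop. Otherwise pack $X$ by Lemma~\ref{lem:FFD}. Then take the closure of the current ideal, pack the set $X'$ of added tiny items by Next Fit, and repeat.

One round uses at most $w(X)+(1+2\delta)s(X')+2$ bins. Since $w(X)>K\delta=2/\delta$, this is at most $(1+2\delta)\,w(X\cup X')$.
\end{proof}

For each state $I$, compute the list of Theorem~\ref{thm:local}. To each listed extension that ends at an ideal $J=\cl(J)$, append the extension of Lemma~\ref{lem:sweep}. The result is a \emph{transition} from $I$ to a state, and its length is its number of bins. The algorithm computes a shortest path of transitions from $\emptyset$ to $V$. It returns the better of this solution and the Next Fit solution.

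\paragraph{Running time.}
There are $n^{O(K)}$ states and $n^{O(M/\delta)}$ transitions from each. Every transition is computed in polynomial time, so the algorithm runs in polynomial time.

\subsection{Cost Analysis}

If $\opt\le10$, then Next Fit uses at most $2\,\opt-1\le1.9\,\opt$ bins.

If $11\le\opt\le M$, then the optimal solution is itself a plan from $\emptyset$, of cost at most $\frac53\opt$. By Theorem~\ref{thm:local}, some transition from $\emptyset$ to $V$ has length at most $\frac53\opt+2.5\le1.9\,\opt$.

Assume now that $\opt>M$. We exhibit a short path. Start with $I=\emptyset$ and $q=0$. While $q<\opt$, take the plan $\mathcal G$ and the index $q'$ of Theorem~\ref{thm:grouping}, and follow the transition that Theorem~\ref{thm:local} provides for $\mathcal G$. The new state contains $O_1\cup\dots\cup O_{q'}$, so we can continue from it with $q=q'$. The path ends at $V$ after at most $\opt/M+1\le2\,\opt/M$ transitions.

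Call an item \emph{early} if a transition packs it although it is in no group of the plan of that transition. Let $W$ be the total weight of the early items. Then $W\le w(V)\le h\cdot\opt$. An early item of $O_i$ is packed before the transition whose plan uses $R_i$, so its weight is subtracted in $\beta_i$. Each index $i$ is used by exactly one plan. Hence the budgets of all plans sum to at most $1.899\,\opt-W$.

By Theorem~\ref{thm:local} and Lemma~\ref{lem:sweep}, the length of a transition is at most $\cost(\mathcal G)+2.5$ plus $1+2\delta$ times the weight of its early items. By Theorem~\ref{thm:grouping}, the length of the path is at most
\[
(1.899\,\opt-W)+3.5\cdot\frac{2\,\opt}M+(1+2\delta)W
\ \le\ (1.899+0.0007+2\delta h)\,\opt\ <\ 1.9\,\opt .
\]
Theorem~\ref{thm:main} is proved.

\section{Hardness of Approximation}\label{sec:hardness}

A \emph{layered graph} has layers $L_1,\dots,L_T$ of $N$ nodes each, and every arc goes from some layer $L_j$ to $L_{j+1}$. The following statement, a form of the hypothesis in~\cite{BN15}, is proved in Appendix~\ref{sec:layered}.

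\begin{lemma}\label{lem:layered}
Assume the SSEH. For every integer $T\ge2$ and every rational $\xi\in(0,1/2)$, it is NP-hard to distinguish the following two cases for a layered graph with $N\ge1/\xi$.
\begin{description}
\item[Yes:] The nodes of each layer can be numbered $1,\dots,N$ so that every arc $(u,v)$ satisfies $\num(u)\le\num(v)+\xi N$.
\item[No:] For every $j<T$, every set of at least $\xi N$ nodes of $L_{j+1}$ has at least $(1-\xi)N$ in-neighbors.
\end{description}
\end{lemma}

All three reductions use the same estimate in the No case.

\begin{lemma}\label{lem:sequential}
In the No case, suppose that the nodes are assigned to bins $1,\dots,m$. Suppose that each bin holds at most $c_j$ nodes of $L_j$, and that the head of each arc leaving $L_j$ is at least $g_j\ge0$ bins later than its tail. Then
\[
m\ge(1-2\xi)N\sum_{j=1}^T\frac1{c_j}+\sum_{j=1}^{T-1}g_j-T .
\]
\end{lemma}

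\begin{proof}
Let $t_j$ be the first index such that bins $1,\dots,t_j$ hold at least $\xi N$ nodes of $L_j$. Put $t_{T+1}=m$ and $g_T=0$. By the No property, bins $1,\dots,t_{j+1}-g_j$ hold at least $(1-\xi)N$ nodes of $L_j$. Fewer than $\xi N$ of those nodes lie before bin $t_j$. Thus $t_{j+1}-g_j-t_j+1\ge(1-2\xi)N/c_j$. Sum over $j$.
\end{proof}

In the reductions, the nodes are items and the arcs generate $\prec$. Let $\Delta=\lfloor\xi N\rfloor+1$. Note that $\Delta\le2\xi N$ and $T\le T\xi N$.

\subsection{Proof of Theorem~\ref{thm:lower}}

Fix $p\ge2$, let $h_p=\sum_{j\le p}1/a_j$, and define
\[
s_j=\frac1{a_j+1}+\frac1{2p\,a_{p+1}}\qquad(j=1,\dots,p).
\]
Since $\frac1{a_j+1}=\frac1{a_j}-\frac1{a_{j+1}}$, these sizes sum to $1-\frac1{2a_{p+1}}$. A bin holds at most $a_j$ items of size $s_j$.

Take $T=p$ and give the nodes of $L_j$ size $s_j$. The height is at most $p$. In the Yes case, put each $v\in L_j$ in bin $\num(v)+j\Delta$. Every arc goes forward, and every bin has at most one node of each layer. So $\opt\le N+p\Delta$. In the No case, Lemma~\ref{lem:sequential} gives $\opt\ge(1-2\xi)Nh_p-p$. The ratio of these bounds tends to $h_p$ as $\xi\to0$, and $h_p$ tends to $h$ as $p\to\infty$.

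\subsection{Proof of the Lower Bound in Theorem~\ref{thm:strict}}

We repeat the previous construction in $k$ \emph{rounds}. As in Svensson's reduction~\cite{Sve11}, long chains separate the rounds.

Take $T=kp$. For $1\le i\le k$ and $1\le j\le p$, layer $(i-1)p+j$ belongs to round $i$ and its nodes have size $s_j$. For each node $u$ in the last layer of a round $i<k$, add a chain of $N$ dummy items that follows $u$ and precedes all out-neighbors of $u$. Each dummy item has size $1/(2a_{p+1}kN^2)$, so all of them together have size at most $1/(2a_{p+1})$.

In the Yes case, put a node $v$ of layer $\ell$ and round $i$ in bin $\num(v)+\ell\Delta+(i-1)N$. Put the chain of $u$ in the $N$ bins after the bin of $u$. An arc within a round advances by at least one bin. An arc between rounds advances by more than $N$ bins. So all precedence constraints hold strictly. Layers of equal size occupy disjoint ranges of bins, so the capacities are respected. This solution has at most $kN+T\Delta$ bins.

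In the No case, apply Lemma~\ref{lem:sequential} with $g_\ell=N$ between rounds and $g_\ell=0$ elsewhere. Every solution has at least $(1-2\xi)kNh_p+(k-1)N-T$ bins. The ratio tends to $h_p+1-1/k$ as $\xi\to0$. This is arbitrarily close to $1+h$.

\subsection{Proof of Theorem~\ref{thm:cycle}}

Fix a small rational $\gamma>0$ and take $T=2$. The nodes of $L_1$ have size $1-\gamma$, those of $L_2$ have size $\gamma$, and there are $m=N+2\Delta$ bins. In the Yes case, putting $v\in L_j$ in bin $\num(v)+j\Delta$ shows that capacity 1 suffices.

In the No case, suppose that a capacity below $2-2\gamma$ suffices. Lemma~\ref{lem:sequential} with $c_1=1$ and $c_2=2/\gamma$ gives $m\ge(1-2\xi)(1+\gamma/2)N-2$. For small $\xi$, this contradicts $m\le(1+4\xi)N$. Letting $\gamma\to0$ proves the theorem.

For the matching upper bound, let $C$ be the maximum of $s(V)/m$ and the largest item size. The optimal capacity is at least $C$. Next Fit with capacity $2C$ closes a bin only when its size exceeds $C$, so it uses at most $m$ bins.

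\appendix

\section{Proof of Lemma~\ref{lem:layered}}\label{sec:layered}

Let $\Gamma$ be a regular graph on a vertex set $U$, and let $\mu$ be the uniform measure on $U$. For $A,B\subseteq U$, let $e(A,B)$ be the probability that a uniform vertex lies in $A$ and a uniform neighbor of it lies in $B$.

\begin{hypothesis}[SSEH~\cite{RS10}]
For every $\eta>0$ there is $\alpha>0$ such that the following cases are NP-hard to distinguish for a regular graph $\Gamma$.
\begin{description}
\item[Yes:] Some set $S$ with $\mu(S)=\alpha$ satisfies $e(S,U\setminus S)\le\eta\alpha$.
\item[No:] Every set $S$ with $\mu(S)=\alpha$ satisfies $e(S,S)\le\eta\alpha$.
\end{description}
\end{hypothesis}

Here $\alpha|U|$ is an integer, which we may take to be at least 2. We may also assume $\alpha\le2\eta$. Indeed, a random set $S$ of measure $\alpha$ has $\E\,e(S,S)\ge\alpha^2/2$, so otherwise there are no No instances.

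As in~\cite{RS10,RST12,Man18}, the reduction works with randomly permuted tuples of $\Theta(1/\alpha)$ vertices. Here the tuples are slightly longer in earlier layers.

\subsection{Construction}

\paragraph{Parameters.}
Choose $\lambda$ so that every binomial variable with mean at least $\lambda$ and success probability at most $1/2$ takes each value with probability at most $\xi/3$. Let $D=6(\lambda+1+T)/\xi$. Choose $c\in(0,\xi)$, then $C$, then an integer $k$, so that
\[
\ln\frac1c\ge\frac{4e^{2D}}\xi\ln\frac1\xi,\qquad C=90D\ln\frac1c,\qquad(1-c)^k<\frac\xi2 .
\]
Choose $\eta\le\xi/12$ with $48DC^2\eta\le\xi/4$ and $Tk^TD\eta\le\xi/3$. Let $\alpha\le\xi/6$ be given by the SSEH. Put $q=\lfloor\xi/(3\alpha)\rfloor$ and $\ell_j=\lceil\lambda/\alpha\rceil+(T-j)q$. Then $\xi/6\le q\alpha\le\xi/3$, and so
\begin{equation}\label{eq:parameters}
\lambda\le\ell_j\alpha\le D,\qquad\ell_j\le Dq,\qquad1/q\le D\alpha .
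\end{equation}

\paragraph{Nodes and arcs.}
A \emph{random step} from a tuple $x\in U^{\ell_{j+1}}$ produces a tuple in $U^{\ell_j}$. It replaces each coordinate by an independent uniform neighbor, appends $q$ independent uniform vertices, and permutes the coordinates uniformly. Let $\Omega_j$ be the set of equally likely outcomes of these random choices, with neighbors specified by their indices. This set does not depend on $x$.

Let $\Sigma_1$ be a one-element set, and define
\[
\Sigma_{j+1}=(\Omega_j\times\Sigma_j)^k,\qquad L_j=U^{\ell_j}\times\Sigma_j .
\]
A node $\big(x,(\omega_1,\tau_1),\dots,(\omega_k,\tau_k)\big)$ of $L_{j+1}$ has $k$ \emph{children}. Its $i$-th child is $(y,\tau_i)\in L_j$, where $y$ is the result of the step $\omega_i$ from $x$. There is an arc from each child to the node.

For a uniform node of $L_{j+1}$, each child is uniform in $L_j$, because $\Gamma$ is regular. The children are independent given $x$. All layers have polynomial size.

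Finally, replace each node by copies, equally many within a layer, so that all layers have the same size $N\ge1/\xi$. Join all copies of adjacent nodes. The Yes property is proved below for the graph with copies. It suffices to prove the No property, with proportions in place of cardinalities, for the graph without copies.

\subsection{The Yes Case}

Let $S$ be the set in the SSEH. The \emph{count} of a node is the number of coordinates of its tuple that lie in $S$. The count $X_j$ of a uniform node of $L_j$ is binomial with parameters $\ell_j$ and $\alpha$.

All nodes of $L_1$ are \emph{good}. A later node is \emph{good} if its children are good and none of them has a smaller count. The count can drop only if some coordinate leaves $S$, which happens with probability at most $\ell_{j+1}\eta\alpha\le D\eta$. Hence the proportion $b_j$ of bad nodes in $L_j$ satisfies $b_{j+1}\le k(b_j+D\eta)$. It follows that $b_j\le Tk^TD\eta\le\xi/3$.

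In each layer, number the good nodes first, in non-increasing order of count. Consider an arc $(u,v)$ with $v\in L_{j+1}$. If $v$ is bad, then $\num(v)>(1-\xi/3)N$ and we are done. If $v$ is good with count $z$, then $u$ is good with count at least $z$. Therefore
\[
\num(u)\le N\Pr[X_j\ge z],\qquad\num(v)\ge N\big(\Pr[X_{j+1}>z]-\xi/3\big).
\]
The $q$ extra coordinates meet $S$ with probability at most $q\alpha\le\xi/3$, and $\Pr[X_{j+1}=z]\le\xi/3$. So $\Pr[X_j\ge z]\le\Pr[X_{j+1}>z]+2\xi/3$, and $\num(u)\le\num(v)+\xi N$.

\subsection{The No Case}

\begin{fact}\label{fact:sparse}
If $\mu(A)\le C\alpha$ and $\mu(B)\le C\alpha$, then $e(A,B)\le16C^2\eta\alpha$.
\end{fact}

\begin{proof}
Split each set into at most $4C$ pieces of measure at most $\alpha/2$. Any two pieces lie in a common set of measure $\alpha$, so they contribute at most $\eta\alpha$.
\end{proof}

The next lemma is of the ``it ain't over till it's over'' type. We prove it by revealing one coordinate at a time, in the spirit of Eldan, Wigderson, and Wu~\cite{EWW23}.

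\begin{lemma}\label{lem:hit}
Let $f:U^{\ell_j}\to[0,1]$ have mean at least $\xi$. Let $x\in U^{\ell_{j+1}}$ be uniform, and let $y$ be the result of a random step from $x$. Then $\Pr_x\big[\E[f(y)\mid x]<c\big]\le\xi/2$.
\end{lemma}

\begin{proof}
By averaging $f$ over permutations, we may assume that $f$ is symmetric and that the step does not permute. Let $\ell=\ell_{j+1}$, and consider the martingale $M_i=\E[f(y)\mid x_1,\dots,x_i]$ for $0\le i\le\ell$. We have $M_0\ge\xi$. Let $\phi(t)=t\ln t-t+1$, a nonnegative convex function.

\emph{One step.}
Fix $i<\ell$ and $x_1,\dots,x_i$ with $M_i\ge c$. The coordinates $y_{i+1},\dots,y_{\ell_j}$ are independent and uniform, and there are at least $q$ of them. The conditional expectation of $f(y)/M_i$ given these coordinates is a symmetric probability density bounded by $1/M_i$. Its relative entropy with respect to the uniform measure is at most $\ln(1/M_i)$. Let $\psi:U\to\mathbb R_{\ge0}$ be the common density of its marginals. Relative entropy with respect to a product measure is at least the sum of the relative entropies of the marginals. Hence
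\begin{equation}\label{eq:entropy}
\E_\mu\,\phi(\psi)\le\frac{\ln(1/M_i)}q .
\end{equation}
The ratio $Z=M_{i+1}/M_i$ is the average of $\psi$ over the neighbors of $x_{i+1}$. So $\E Z=1$, and $\E\,\phi(Z)\le\ln(1/M_i)/q$ by convexity.

Call the event $Z<1/2$ a \emph{crash}. Let $B\subseteq U$ be the set of values of $x_{i+1}$ that cause a crash, and let $A=\{u:\psi(u)<3/4\}$. Since $\phi>1/30$ on $[0,3/4]$, \eqref{eq:parameters} and~\eqref{eq:entropy} give $\mu(A)\le C\alpha/3$. Every vertex of $B$ has at least a third of its neighbors in $A$. Thus $\mu(B)\le3e(B,A)\le3\mu(A)\le C\alpha$. Fact~\ref{fact:sparse} now yields
\begin{equation}\label{eq:crash}
\Pr[\text{crash}]=\mu(B)\le3e(B,A)\le48C^2\eta\alpha .
\end{equation}

For $t\ge1/2$ we have $t-1-\ln t\le2\phi(t)$. Indeed, both sides and their first derivatives vanish at $t=1$, and the second derivatives satisfy $1/t^2\le2/t$. Also $\E[(1-Z)\mathbf 1_{Z\ge1/2}]\le0$, because $\E Z=1$. Therefore
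\begin{equation}\label{eq:drift}
\E\big[-\ln Z\cdot\mathbf 1_{Z\ge1/2}\big]\le2\,\E\,\phi(Z)\le\frac{2\ln(1/M_i)}q .
\end{equation}

\emph{All steps.}
Stop the process at the first time when a crash occurs or $M_i<c$. Let $\Lambda_i=\ln(1/M_i)$ before that time. From that time on, let $\Lambda_i$ be 0 if a crash occurred, and let it be the value of $\ln(1/M_i)$ at the stopping time otherwise. By~\eqref{eq:drift}, $\E\Lambda_{i+1}\le(1+2/q)\E\Lambda_i$. By~\eqref{eq:parameters}, $\E\Lambda_\ell\le e^{2D}\ln(1/\xi)$.

If $M_\ell<c$, then the process was stopped by a crash or $\Lambda_\ell>\ln(1/c)$. By~\eqref{eq:crash}, the first event has probability at most $48C^2\eta\alpha\ell\le48DC^2\eta\le\xi/4$. By Markov's inequality and the choice of $c$, the second has probability at most $\xi/4$.
\end{proof}

To finish, let $W$ be a set containing at least a $\xi$ fraction of $L_j$. Apply Lemma~\ref{lem:hit} to $f(y)=\Pr_{\tau\in\Sigma_j}[(y,\tau)\in W]$. For all but a $\xi/2$ fraction of the tuples $x$, each child of a uniform node with tuple $x$ lies in $W$ with probability at least $c$, independently of the other children. The proportion of nodes of $L_{j+1}$ with no child in $W$ is thus at most $\xi/2+(1-c)^k<\xi$. So every set containing a $\xi$ fraction of $L_{j+1}$ has an in-neighbor in every such $W$. This is the No property, and Lemma~\ref{lem:layered} follows.

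\end{document}
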